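\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A leave-one-out proof of posterior convergence in random covariate
design with a rescaled Gaussian process prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian process with a suitably rescaled squared exponential kernel is a
standard prior for a regression function of finite smoothness. Pati,
Bhattacharya and Cheng proved that, with random covariates and smoothness
$\alpha>d/2$, its posterior converges in the integrated $L_1$ norm at the
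minimax rate up to a logarithmic factor. We give a short, self-contained proof
that needs no tests, sieves, small ball estimates or empirical process theory.
Leaving out one observation bounds the integrated posterior risk by two
quantities built from the kernel matrix, and Taylor's theorem bounds both for
every placement of the covariates. The argument also yields the $L_2$ norm, all
$\alpha>0$, every covariate distribution on the cube, and a smaller power of the
logarithm.
\end{abstract}

\section{Introduction}

Gaussian processes are among the most common priors for an unknown function
\citep{RW06}, and the frequentist behavior of their posteriors has been studied
at length \citep{VZ09,VZ11}. We consider the regression model
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\varepsilon_i,\qquad \varepsilon_i\sim \mathrm N(0,1),\qquad
i=1,\dots,n,
\end{equation}
where the covariates $X_i$ have distribution $q$ on $[0,1]^d$, and all covariates
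and errors are independent. General posterior convergence theory controls the
error in $f$ at the observed covariates. The difficulty in a random design is to
control it at a new covariate, that is, in an integrated norm
$\|g\|_{p,q}=(\int|g|^p\,dq)^{1/p}$.

\citet{VZ11} pass from the empirical to the integrated $L_2$ norm by Bernstein's
inequality, for priors supported on a smoothness class of order greater than
$d/2$. \citet{PBC15} treat the rescaled squared exponential prior, which that
result does not cover. They obtain the rate $n^{-\alpha/(2\alpha+d)}$, up to a
logarithmic factor, in $L_1(q)$ for an $\alpha$-smooth truth with $\alpha>d/2$.
Later work reaches $L_2(q)$ by truncating the posterior draws \citep{YD16}, or by
combining conjugacy with the theory of kernel ridge regression
\citep{YBP17,Rosa25}.

In this article we prove the theorem of \citet{PBC15} from one observation.
Since the prior variance of $f(x)$ does not exceed the noise variance, a single
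data point has limited influence on the posterior. The error at a new covariate
is therefore comparable to what it would be had that covariate been observed. By
exchangeability, the random design problem then reduces to a fixed design problem
with $n+1$ points. Leave-one-out reasoning of this kind is well established for
point estimators \citep{Zhang03,MR22}. Here it is applied to the whole posterior.

\section{Posterior convergence in random design regression}

\subsection{Notations}

Let $r$ be the largest integer strictly below $\alpha>0$. The space $C^\alpha$
consists of the functions with bounded partial derivatives up to order $r$, those
of order $r$ being H\"older continuous with exponent $\alpha-r$. For integer
$\alpha$ it includes all functions with bounded derivatives up to order $\alpha$.
We use Whitney's extension theorem \citep[Chapter VI]{Stein70}, followed by a
smooth cutoff, in this form: every function in $C^\alpha[0,1]^d$ is the
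restriction of a compactly supported function in $C^\alpha(\R^d)$.

We write $|\cdot|$ for the Euclidean norm, $\preceq$ for the positive
semidefinite order, and $\hat g(\lambda)=\int e^{-i\dotp{\lambda}{t}}g(t)\,dt$ for
the Fourier transform. Constants $C$ may change between occurrences and depend
only on $d$, $\alpha$ and the true regression function $f_0$.

Let $\Pi$ be a mean-zero Gaussian process prior with covariance kernel $c$, and
let $\Pi(\cdot\mid\D_n)$ be the posterior given the data
$\D_n=(X_i,Y_i)_{i\le n}$. With $\E$ denoting expectation under \eqref{eq:model}
with $f=f_0$, the posterior risk is
\[
R_n=\E\int\|f-f_0\|_{2,q}^2\;\Pi(df\mid\D_n).
\]
Put $N=n+1$. Given points $X_1,\dots,X_N$, we write
$\mathbf g=(g(X_j))_{j\le N}$ for the vector of values of a function $g$, and set
\[
K=\big(c(X_j,X_k)\big)_{j,k\le N},\qquad A=(I+K)^{-1}.
\]
Diagonalizing $K\succeq0$ shows that
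\begin{equation}\label{eq:order}
0\preceq A^2\preceq A\preceq I,\qquad AKA\preceq I,\qquad I-A\preceq K.
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $f_0\in C^\alpha[0,1]^d$ with $\alpha>0$, let $q$ be any probability
distribution on $[0,1]^d$, and let $c(x,x')=\exp(-a^2|x-x'|^2)$. If $n\ge2$ and
$a\ge\sqrt{\log(n+1)}$, then
\begin{equation}\label{eq:risk}
R_n\le C\Big(a^{-2\alpha}+\frac{a^d\log^{d/2}n}{n}\Big).
\end{equation}
In particular, take $a=a_n=n^{1/(2\alpha+d)}$ and
$\epsilon_n=n^{-\alpha/(2\alpha+d)}\log^t n$ with $t>d/4$. Then, for $p\in[1,2]$
and every $M>0$,
\begin{equation}\label{eq:contract}
\E\,\Pi\big(\|f-f_0\|_{p,q}>M\epsilon_n\mid\D_n\big)\to0.
\end{equation}
\end{theorem}

The main theorem of \citet{PBC15} is the special case of \eqref{eq:contract} in
which $p=1$, $\alpha>d/2$, $q$ has a density bounded away from zero and infinity,
$M$ is large, and $t=3t_1/2$ with $t_1\ge(d+1)/2$. Their result for a scaling
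tuned to the wrong smoothness is likewise contained in the following corollary,
as their logarithmic exponent in that case exceeds $3d/8$.

\begin{corollary}\label{cor:main}
In Theorem \ref{thm:main}, take instead $a_n=n^{1/(2\beta+d)}$ with $\beta>0$.
Then \eqref{eq:contract} holds with
$\epsilon_n=n^{-(\alpha\wedge\beta)/(2\beta+d)}\log^t n$ for any $t>d/4$.
\end{corollary}

\subsection{Contributions beyond literature}

The proof in \citet{PBC15} checks six conditions. It builds tests from a kernel
estimator, controls them uniformly over a sieve by the inequalities of Borell and
Talagrand, and imports bounds on the prior mass of the sieve and of small balls.
We use none of these steps.

Direct arguments from conjugacy are given by \citet{YBP17} and \citet{Rosa25},
whose Gaussian process theorems assume polynomially decaying Mercer eigenvalues.
The first paper also assumes bounded eigenfunctions. The second covers smoothness
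below $d/2$. It bounds the posterior mean through existing kernel ridge regression
theory, and the posterior variance through the matrix Bernstein inequality and
estimates on eigenfunctions. Our proof never compares an empirical covariance with
its population version, so it needs neither matrix concentration nor information
about eigenfunctions. This is also why $q$ can be arbitrary.

The closest argument is that of \citet{MR22}. They bound the prediction error of
ridge regression using exchangeability, the Sherman--Morrison identity and
operator convexity. At regularization level $1/n$ their estimator is our posterior
mean, and their Lemma 2 bounds a multiple of the average posterior variance.
Theorem \ref{thm:loo} below is a posterior counterpart of their result, and the
use of exchangeability comes from them and from \citet{Zhang03}. The
simplification is to read both the mean and the variance off one row of $A$, by
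the classical Gaussian cross-validation formulas
\citep[see][Section 5.4.2]{RW06}, and to work with this finite matrix to the end.
No feature space, covariance operator or operator convexity is needed.

The two estimates that complete the proof are versions of known ones. Lemma
\ref{lem:bias} uses the approximant of \citet[Lemma 4.3]{VZ09}. Lemma
\ref{lem:trace} splits the kernel matrix into a part of low rank and a small
remainder, as in \citet{ABRN19} and \citet{JAT26}, and a bound of the same leading
order appears in \citet{Avron17}. We prove both in full.

\section{Auxiliary results}

The randomness of the design enters only through the following general
inequality, which is proved in the Appendix.

\begin{theorem}\label{thm:loo}
Let $\Pi$ be a mean-zero Gaussian process with continuous paths and $c(x,x)\le1$
for all $x$, and let $f_0$ be continuous. If $X_1,\dots,X_N$ are independent draws
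from $q$, then
\[
R_n\le\frac4N\,\E\big\{|A\mathbf f_0|^2+\tr(I-A)\big\}.
\]
\end{theorem}

The first term is the squared bias of the posterior mean at $N$ fixed design
points. The second is the total posterior variance at those points.

\subsection{Bounding the terms of Theorem \ref{thm:loo} to prove Theorem
\ref{thm:main}}

Assume the conditions of Theorem \ref{thm:main} and fix arbitrary points
$X_1,\dots,X_N\in[0,1]^d$. Let $\Lambda\sim\mathrm N(0,2a^2I_d)$, with density
$\omega_a(\lambda)=(4\pi a^2)^{-d/2}e^{-|\lambda|^2/(4a^2)}$, and let
$v_\lambda=(e^{i\dotp{\lambda}{X_j}})_{j\le N}$. The formula for the Gaussian
characteristic function gives
\begin{equation}\label{eq:spectral}
K=\E_\Lambda\,v_\Lambda v_\Lambda^*.
\end{equation}

\begin{lemma}\label{lem:bias}
$|A\mathbf f_0|^2\le C(Na^{-2\alpha}+a^d)$.
\end{lemma}

\begin{proof}
Extend $f_0$ to a compactly supported function in $C^\alpha(\R^d)$. Fix a real
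Schwartz function $\psi$ such that $\hat\psi$ equals $1$ near the origin and
vanishes outside the unit ball, and set
\[
h(x)=\int f_0(x-t/a)\,\psi(t)\,dt.
\]
The function $\psi$ has integral $1$ and all its other moments vanish. Expanding
$f_0$ around $x$ to order $r$ therefore gives
$|h(x)-f_0(x)|\le C\int|t/a|^\alpha|\psi(t)|\,dt\le Ca^{-\alpha}$. Hence
$|A(\mathbf f_0-\mathbf h)|^2\le CNa^{-2\alpha}$ by \eqref{eq:order}.

By Fourier inversion, $\mathbf h=\E_\Lambda\,\xi(\Lambda)v_\Lambda$ with
$\xi=(2\pi)^{-d}\hat h/\omega_a$. The function
$\hat h(\lambda)=\hat f_0(\lambda)\hat\psi(\lambda/a)$ vanishes outside the ball
$|\lambda|\le a$, on which $1/\omega_a\le Ca^d$. So Plancherel's theorem gives
$\E_\Lambda|\xi(\Lambda)|^2\le Ca^d\int|\hat f_0|^2\le Ca^d$. For a unit vector
$u\in\R^N$, the Cauchy--Schwarz inequality, \eqref{eq:spectral} and
\eqref{eq:order} now yield
\[
|u^\top A\mathbf h|^2
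\le\E_\Lambda|\xi(\Lambda)|^2\cdot u^\top AKAu\le Ca^d.
\]
Thus $|A\mathbf h|^2\le Ca^d$, and the triangle inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:trace}
$\tr(I-A)\le Ca^d\log^{d/2}N$.
\end{lemma}

\begin{proof}
Let $b=2a\sqrt{\log N}$ and $m=\lceil e^2db\rceil$, so that $m\ge\log N$. Let $P$
be the orthogonal projection onto the vectors $\mathbf g$ with $g$ a polynomial of
degree less than $m$, and let $Q=I-P$. The rank of $P$ is at most $m^d$. Using
$I-A\preceq I$, $I-A\preceq K$ and \eqref{eq:spectral}, we get
\[
\tr(I-A)=\tr\{P(I-A)P\}+\tr\{Q(I-A)Q\}\le m^d+\E_\Lambda|Qv_\Lambda|^2.
\]
Suppose that $\max_l|\lambda_l|\le b$. On $[0,1]^d$, the function
$x\mapsto e^{i\dotp{\lambda}{x}}$ then differs from its Taylor polynomial of
degree $m-1$ at the origin by at most $(db)^m/m!\le(edb/m)^m\le e^{-m}$. Hence
$|Qv_\lambda|^2\le Ne^{-2m}\le1$. For all other $\lambda$ we use
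$|Qv_\lambda|^2\le N$, together with the normal tail bound
\[
\mathbb P\big(\max_l|\Lambda_l|>b\big)\le2d\,e^{-b^2/(4a^2)}=2d/N.
\]
Altogether, $\tr(I-A)\le m^d+1+2d\le Ca^d\log^{d/2}N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two lemmas hold for every design, so substituting them into Theorem
\ref{thm:loo} gives \eqref{eq:risk}. The choice $a_n=n^{1/(2\alpha+d)}$ satisfies
$a_n\ge\sqrt{\log(n+1)}$ for large $n$, and
$a_n^{-2\alpha}=a_n^d/n=n^{-2\alpha/(2\alpha+d)}$. Since
$\|\cdot\|_{p,q}\le\|\cdot\|_{2,q}$, Markov's inequality gives
\[
\E\,\Pi\big(\|f-f_0\|_{p,q}>M\epsilon_n\mid\D_n\big)
\le\frac{R_n}{M^2\epsilon_n^2}\le\frac{C}{M^2}(\log n)^{d/2-2t}\to0.
\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

Now $a_n^{-2\alpha}=n^{-2\alpha/(2\beta+d)}$ and
$a_n^d/n=n^{-2\beta/(2\beta+d)}$. By \eqref{eq:risk},
$R_n\le Cn^{-2(\alpha\wedge\beta)/(2\beta+d)}\log^{d/2}n$ for large $n$, and
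Markov's inequality applies as before. \qed

\section{Discussion}

Theorem \ref{thm:loo} is not tied to the squared exponential kernel. We record a
consequence, not used above, which shows that prior mass alone controls the
integrated risk. It is a random design analogue of the fixed design risk bound of
\citet{VZ11}, with no smoothness assumption on the prior. The quantity
$\log\det(I+K)$ in its proof is the one in the information bounds of
\citet{SKF08}.

\begin{proposition}\label{prop:mass}
Under the conditions of Theorem \ref{thm:loo}, let
$B=\{f:\|f-f_0\|_{2,q}\le\delta\}$ and suppose $\Pi(B)>0$. Then
$R_n\le4\delta^2+(8/N)\log\{1/\Pi(B)\}$.
\end{proposition}

\begin{proof}
Use $A^2\preceq A$, and $\kappa/(1+\kappa)\le\log(1+\kappa)$ for each eigenvalue
$\kappa$ of $K$. With a Gaussian integral, these give
\[
|A\mathbf f_0|^2+\tr(I-A)\le\mathbf f_0^\top A\mathbf f_0+\log\det(I+K)
=-2\log\int e^{-|\mathbf f-\mathbf f_0|^2/2}\,\Pi(df).
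\]
Restricting the integral to $B$ and applying Jensen's inequality bounds the right
side by $-2\log\Pi(B)+\int|\mathbf f-\mathbf f_0|^2\,\Pi(df\mid B)$. The last term
has expectation at most $N\delta^2$. Now apply Theorem \ref{thm:loo}.
\end{proof}

For such priors, the last of the six conditions of \citet{PBC15}, namely
$\Pi(\|f-f_0\|_\infty\le\delta_n)\ge e^{-n\delta_n^2}$, thus implies
$R_n\le12\delta_n^2$ by itself.

Of the questions left open in \citet{PBC15}, Theorem \ref{thm:main} answers the
one about $L_p$ norms for $p\le2$. We do not treat $p>2$, nor adaptation through a
prior on $a$, under which the posterior is no longer Gaussian. Our method also
gives bounds in expectation only, and not exponential tail bounds.

\appendix
\section*{Appendix}
\subsection*{Proof of Theorem \ref{thm:loo}}

Add an independent observation $(X_N,Y_N)$ to the sample. Let $\Pi_{-i}$ be the
posterior given all $N$ observations except the $i$th, and put
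\[
\ell_i=\int\{f(X_i)-f_0(X_i)\}^2\,\Pi_{-i}(df).
\]
Since $X_N\sim q$ is independent of $\D_n$, Fubini's theorem gives
$R_n=\E\,\ell_N$. The observations are exchangeable, so
\begin{equation}\label{eq:exch}
R_n=\frac1N\sum_{i=1}^N\E\,\ell_i.
\end{equation}

Fix $X_1,\dots,X_N$. When $f$ is drawn from the prior, $(Y_1,\dots,Y_N)$ is a
centered normal vector with precision matrix $A$. Given the other responses, $Y_i$
is then normal with mean $-\sum_{j\ne i}A_{ij}Y_j/A_{ii}$ and variance $1/A_{ii}$.
Also $Y_i=f(X_i)+\varepsilon_i$, where $\varepsilon_i$ is independent of $f$ and of
the other responses. Hence, under $\Pi_{-i}$, the mean and variance of $f(X_i)$ are
\[
\mu_i=-\frac1{A_{ii}}\sum_{j\ne i}A_{ij}Y_j,\qquad s_i^2=\frac1{A_{ii}}-1,
\]
and $\ell_i=\{\mu_i-f_0(X_i)\}^2+s_i^2$. Conditioning cannot increase the variance
of a jointly normal variable, so $s_i^2\le c(X_i,X_i)\le1$. That is,
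$A_{ii}\ge1/2$.

Under the true model $Y_j=f_0(X_j)+\varepsilon_j$, and therefore
\[
\mu_i-f_0(X_i)=-\frac1{A_{ii}}
\Big\{(A\mathbf f_0)_i+\sum_{j\ne i}A_{ij}\varepsilon_j\Big\}.
\]
By \eqref{eq:order},
$\sum_{j\ne i}A_{ij}^2=(A^2)_{ii}-A_{ii}^2\le A_{ii}(1-A_{ii})$. Averaging over
the errors and using $A_{ii}\ge1/2$, we obtain
\[
\E(\ell_i\mid X_1,\dots,X_N)
\le\frac{(A\mathbf f_0)_i^2}{A_{ii}^2}+2\,\frac{1-A_{ii}}{A_{ii}}
\le4\big\{(A\mathbf f_0)_i^2+1-A_{ii}\big\}.
\]
Summing over $i$ and substituting into \eqref{eq:exch} proves the theorem. \qed

\end{document}
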